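\documentclass[12pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,lmodern}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Que}[Thm]{Question}

\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cP{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\mathord{*}}

\begin{document}

\title[Parts of irreducible subcube partitions]{On the dimensions of the parts of an irreducible subcube partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A partition of $\{0,1\}^n$ into subcubes is irreducible if no proper subfamily of two or more parts has a subcube as its union, and tight if every coordinate is fixed by some part. We determine, up to an additive error of $1$, how large the smallest dimension of a part of such a partition can be: the answer is $n-\lceil\log_2n\rceil-1$ or $n-\lceil\log_2n\rceil-2$. We also construct tight irreducible partitions with all parts of codimension $k$, for every $n$ between $k+2$ and $(1/3-o(1))2^k$. Such a partition cannot exist for $n>2^{k-1}$.
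\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A {\bf subcube partition} of length $n$ is a way of cutting $\{0,1\}^n$ into pieces, each of which is obtained by fixing some coordinates and leaving the others free. It is {\bf irreducible} if the only subcubes that are unions of parts are the parts themselves and the whole cube. It is {\bf tight} if each coordinate is fixed by at least one part. Section \ref{s_def} contains the formal definitions.

The most familiar subcube partitions are given by the leaves of a decision tree. They are far from irreducible, since every node of the tree yields a subcube that is a union of parts.

Irreducibility originates in the theory of disjoint covering systems, with Korec \cite{Korec} and Berger, Felzenbaum and Fraenkel \cite{BFF}. Kullmann and Zhao \cite{KZ} used it to study unsatisfiable hitting formulas, which are subcube partitions under another name. Peitl and Szeider \cite{PS} enumerated small tight irreducible partitions and asked whether there are infinitely many. Filmus, Hirsch, Kurz, Ihringer, Riazanov, Smal and Vinyals \cite{F} showed that there are, and raised a series of extremal problems about them. The problems on the least and the greatest number of parts have just been solved \cite{Size}, the second one asymptotically.

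This paper deals with two problems of \cite{F} that concern the dimensions of the parts. The first is to find the {\bf maximal minimum dimension} $\delta(n)$. This is the largest $d$ such that some tight irreducible partition of length $n$ has all its parts of dimension at least $d$. Examples in which all parts have dimension linear in $n$ are given in \cite{F}. We determine $\delta(n)$ up to $1$.

\begin{Thm}\label{t_min}
For every $n\ge4$,
\[n-\lceil\log_2(n-2)\rceil-2\;\le\;\delta(n)\;\le\;n-\lceil\log_2n\rceil-1.\]
Moreover, set $k=\lceil\log_2n\rceil+1$. If $6\le n\le 2^k/3-5\cdot2^{k/3}$, then the upper bound is the exact value.
\end{Thm}

The last condition holds for a proportion $1/3-o(1)$ of the integers between two consecutive powers of $2$.

The second problem concerns partitions whose parts all have the same size. Call a partition of length $n$ {\bf $(n,k)$-homogeneous} if it is tight and all its parts have codimension $k$. For which pairs $(n,k)$ is there an irreducible one? The answer for $k\le4$ is found in \cite{F}, together with several constructions. One of them, due to Perezhogin \cite{Per}, covers $n=k+1$ for all $k\ge6$. We prove that the possible lengths fill a whole interval, whose upper end is of the largest possible order.

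\begin{Thm}\label{t_hom}
Let $k\ge4$.
\begin{enumerate}[(a)]
\item\label{hom_a} An irreducible $(n,k)$-homogeneous partition exists whenever
\[k+2\;\le\;n\;\le\;\max\Big(2^{k-2}+2,\ \frac{2^k}{3}-5\cdot2^{k/3}\Big).\]
\item\label{hom_b} None exists if $n\le k$ or $n>2^{k-1}$.
\end{enumerate}
\end{Thm}

In both theorems, the new part is the construction. The bounds in the other direction follow at once from \cite{Size}. Note that a complete decision tree of depth $k$ can involve $2^k-1$ coordinates, and by Tarsi's lemma \cite{AL} no tight partition with parts of codimension at most $k$ has more. So requiring irreducibility costs only a bounded factor in the length.

The construction rests on the following notion (see Definition \ref{d_trade}).

\begin{Def}
A {\bf trade} consists of two partitions of the same set into subcubes, with no part in common, such that in neither of them can two or more parts be merged into a subcube.
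\end{Def}

Suppose that one side of a trade occurs in an irreducible partition. Take an \emph{arbitrary} subcube partition $\cP$ on new coordinates, and let the parity of each part of $\cP$ decide which side of the trade is used above it. We call this {\bf grafting} $\cP$ onto the trade. The result is always irreducible, even when $\cP$ is a decision tree (Proposition \ref{p_graft}). With a single new coordinate, this is a case of the merging lemma of \cite{F}. The general case relies on a parity lemma of Kisielewicz, which is used in \cite{F} to check the irreducibility of two explicit families.

Grafting trees onto two trades with four parts on each side gives the length $2^{k-2}+2$. To reach the constant $1/3$, we first convert almost all of the cube into trades with three parts on each side.

We do not close the remaining factor $3/2$ between the two statements of Theorem \ref{t_hom}. This is also the source of the uncertainty in Theorem \ref{t_min}.

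\begin{Que}
Let $N(k)$ be the largest length of a tight irreducible partition whose parts have codimension at most $k$. Is $N(k)=(1/3+o(1))2^k$?
\end{Que}

\begin{Que}
For fixed $k$, do the lengths of the irreducible $(n,k)$-homogeneous partitions form an interval?
\end{Que}

\medskip

{\bf Outline.} Definitions and two known results are collected in \S\ref{s_def}. Grafting is introduced in \S\ref{s_graft}. Theorem \ref{t_hom} is then proved in three stages: \S\ref{s_short} describes the initial partition and treats lengths up to $2k-2$, \S\ref{s_exp} reaches $2^{k-2}+2$, and \S\ref{s_third} obtains the constant $1/3$. Theorem \ref{t_min} is deduced in \S\ref{s_min}.

\section{Definitions and two known results}\label{s_def}

For a finite set $V$, write $Q^V=\{0,1\}^V$. A {\bf subcube} of $Q^V$ is identified with a word $C\in\{0,1,\s\}^V$, the stars marking the free coordinates. It {\bf mentions} the coordinates $i$ with $C_i\ne\s$, and their number is its {\bf codimension}. Its {\bf parity} $\pi(C)\in\{0,1\}$ is the number of letters $1$ in $C$, modulo $2$. For disjoint $V$ and $W$, the subcubes of $Q^{V\sqcup W}$ are the products $X\times Y$ of a subcube of $Q^V$ and a subcube of $Q^W$. Intervals $[a,b]$ always consist of integers.

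\begin{Def}
Let $\cF$ be a family of pairwise disjoint subcubes of $Q^V$. A {\bf block} of $\cF$ is a subcube that is a union of members of $\cF$. The family is {\bf reduced} if its only blocks are its members.

Suppose that $\cF$ covers $Q^V$. We then call it a {\bf partition}, of {\bf length} $|V|$. It is {\bf irreducible} if its only blocks are its members and $Q^V$. It is {\bf tight} if every element of $V$ is mentioned by some member.
\end{Def}

Observe that a member of $\cF$ that meets a block is contained in it. Also, every proper subfamily of an irreducible partition is reduced.

The following lemma is due to Kisielewicz (see \cite[\S2.2]{F}). We include the short proof.

\begin{Lem}\label{l_parity}
If a subcube $Y$ is the disjoint union of two or more subcubes, then two of these mention the same coordinates and have opposite parities.
\end{Lem}

\begin{proof}
Among the sets of coordinates mentioned by the pieces, let $S$ be maximal for inclusion. Every piece is strictly contained in $Y$, so some coordinate in $S$ is free in $Y$. Hence the function $x\mapsto(-1)^{\sum_{i\in S}x_i}$ sums to zero over $Y$. It also sums to zero over each piece that leaves a coordinate of $S$ free. By maximality, every other piece $C$ mentions exactly $S$, and it contributes $(-1)^{\pi(C)}|C|$. There is at least one such piece, so both signs occur.
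\end{proof}

The second result is used only for the non-existence statements.

\begin{Thm}[{\cite[Theorem 1.1]{Size}}]\label{t_size}
A tight irreducible partition of length $n\ge3$ has at least $2n-1$ members.
\end{Thm}

\begin{Coro}\label{c_upper}
If all members of a tight irreducible partition of length $n\ge3$ have codimension at most $k$, then $n\le2^{k-1}$.
\end{Coro}

\begin{proof}
Each member contains at least $2^{n-k}$ points, so there are at most $2^k$ members. Thus $2n-1\le2^k$. Since $2^k$ is then even, $2n\le2^k$.
\end{proof}

\section{Trades and grafting}\label{s_graft}

\subsection{The construction}

\begin{Def}\label{d_trade}
A {\bf trade} in $Q^V$ is a pair $T=(T^0,T^1)$ of nonempty reduced families of pairwise disjoint subcubes, having the same union and no common member. This union is the {\bf support} of $T$.

The trade {\bf occurs} in a partition $\cF$ if $T^0\subseteq\cF$. It is {\bf uniform}, of codimension $c$, if all members of $T^0\cup T^1$ have codimension $c$. In that case $|T^0|=|T^1|$, and this number is the {\bf size} of $T$.
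\end{Def}

\begin{Def}
Let $\cF$ be a partition of $Q^V$. Let $T_1,\dots,T_r$ be trades occurring in $\cF$, with pairwise disjoint supports $R_1,\dots,R_r$. Let $\cP_1,\dots,\cP_r$ be partitions of $Q^W$, where $W\cap V=\varnothing$. The {\bf graft} of the $\cP_a$ onto the $T_a$ is the family $\cG$ consisting of
\begin{enumerate}
\item the subcubes $C\times Q^W$, for $C\in\cF\smallsetminus\bigcup_aT_a^0$;
\item the subcubes $C\times D$, for $1\le a\le r$, $D\in\cP_a$ and $C\in T_a^{\pi(D)}$.
\end{enumerate}
\end{Def}

For fixed $a$ and $D$, the subcubes of the second kind partition $R_a\times D$. So $\cG$ is a partition of $Q^{V\sqcup W}$.

\begin{Prop}\label{p_graft}
Assume that $\cF$ is irreducible and that, for $a\ne b$, the only common block of $\cP_a$ and $\cP_b$ is $Q^W$. Then $\cG$ is irreducible.

If in addition $\cF$ is tight and every element of $W$ is mentioned by a member of some $\cP_a$, then $\cG$ is tight.
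\end{Prop}

For $r=1$, the first statement imposes no condition on $\cP_1$.

\begin{proof}
Each $\cP_a$ has a member of parity $0$. Indeed, either $\cP_a=\{Q^W\}$, or $\cP_a$ has members of both parities by Lemma \ref{l_parity}. Hence every member of $\cF$ is the first factor of a member of $\cG$. Every member of every $\cP_a$ is the second factor of a member of $\cG$. This gives the statement about tightness.

Let $X\times Y$ be a block of $\cG$, and let $J$ be the set of $a$ such that $X$ meets $R_a$. We need two facts.
\begin{enumerate}[(i)]
\item\label{fact1} If $X$ meets some $C\in\cF\smallsetminus\bigcup_aT_a^0$, then $C\subseteq X$ and $Y=Q^W$.
\item\label{fact2} If $a\in J$, then $Y$ is a block of $\cP_a$. Moreover, for every $D\in\cP_a$ contained in $Y$, the set $X\cap R_a$ is a union of members of $T_a^{\pi(D)}$.
\end{enumerate}
Fact (\ref{fact1}) holds because $C\times Q^W$ meets $X\times Y$ and so is contained in it. For (\ref{fact2}), let $D\in\cP_a$ meet $Y$. Some $C\in T_a^{\pi(D)}$ meets $X$. For each such $C$, the member $C\times D$ of $\cG$ meets $X\times Y$, so $C\subseteq X$ and $D\subseteq Y$.

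Suppose first that $Y\ne Q^W$. By (\ref{fact1}), $X$ is covered by the $R_a$. By (\ref{fact2}) and the hypothesis on common blocks, $J$ has a single element $a$. So $X\subseteq R_a$. For every $D\in\cP_a$ contained in $Y$, the subcube $X$ is therefore a block of $T_a^{\pi(D)}$, and hence a member of this reduced family. Since $T_a^0$ and $T_a^1$ have no common member, all these $D$ have the same parity. By Lemma \ref{l_parity} there is only one of them. Thus $Y\in\cP_a$ and $X\times Y\in\cG$.

Suppose now that $Y=Q^W$. Apply (\ref{fact2}) with a member $D$ of parity $0$, for each $a\in J$. Together with (\ref{fact1}), this shows that $X$ is a block of $\cF$. If $X=Q^V$, then $X\times Y$ is the whole cube. Otherwise $X\in\cF$, and we claim that $X\times Q^W\in\cG$. This is clear if $X$ belongs to no $T_a^0$, or if $X\in T_a^0$ and $\cP_a=\{Q^W\}$. In the remaining case, $X\in T_a^0$ and $\cP_a$ has a member of parity $1$. By (\ref{fact2}), $X$ is then a block of $T_a^1$, hence a member of both $T_a^0$ and $T_a^1$. This is impossible.
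\end{proof}

\subsection{Trades in a graft}

To repeat the construction, we need to find trades in $\cG$. If $T$ is a trade and $D$ is a subcube on other coordinates, multiplying every member of $T^0$ and $T^1$ by $D$ gives a trade, denoted by $T\times D$. We define $D\times T$ in the same way. The next lemma is read off from the definition of $\cG$.

\begin{Lem}\label{l_trades}
The following trades occur in $\cG$:
\begin{enumerate}[(a)]
\item\label{tr_a} $T\times Q^W$, for every trade $T$ occurring in $\cF$ whose support avoids all the $R_a$;
\item\label{tr_b} $(T_a^{\eps},T_a^{1-\eps})\times D$, for every $D\in\cP_a$ of parity $\eps$;
\item\label{tr_c} $C\times H$, for every $C\in T_a^\eps$ and every trade $H$ occurring in $\cP_a$ such that all members of $H^0$ have parity $\eps$.\qed
\end{enumerate}
\end{Lem}

\section{Homogeneous partitions: first examples}\label{s_short}

\subsection{The initial partition}

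Everything is built from the known irreducible partition of $\{0,1\}^4$ into eight edges (see \cite{Per,F}). We need its trades explicitly.

Remove $000$ and $111$ from $\{0,1\}^3$. The six remaining points form a cycle, whose two perfect matchings are
\[M=\{1\s0,\ 01\s,\ \s01\},\qquad M'=\{10\s,\ \s10,\ 0\s1\}.\]
Put $M$ in the layer $x_4=0$ and $M'$ in the layer $x_4=1$, and add the two edges above $000$ and $111$. This gives the partition
\[\cK=\{000\s,\ \ 111\s,\ \ 1\s00,\ \ 01\s0,\ \ \s010,\ \ 10\s1,\ \ \s101,\ \ 0\s11\}.\]

\begin{Lem}\label{l_K}
The partition $\cK$ is irreducible and $(4,3)$-homogeneous. Moreover:
\begin{enumerate}[(a)]
\item\label{K_a} $\cK=A^0\sqcup B^0$, where $A$ and $B$ are uniform trades of size $4$;
\item\label{K_b} $\cK=H_1^0\sqcup H_2^0\sqcup\{000\s,111\s\}$, where $H_1$ and $H_2$ are uniform trades of size $3$, the members of $H_1^0$ have parity $1$, and those of $H_2^0$ have parity $0$.
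\end{enumerate}
\end{Lem}

\begin{proof}
There are two edges of $\cK$ in each direction:
\[\{000\s,111\s\},\quad\{01\s0,10\s1\},\quad\{1\s00,0\s11\},\quad\{\s010,\s101\}.\]
The edges in each pair are antipodal, that is, they differ in all three mentioned coordinates. By Lemma \ref{l_parity}, a block of $\cK$ that is not a member contains such a pair, so it is the whole cube. Tightness is clear.

For (\ref{K_a}), take
\begin{align*}
A^0&=\{000\s,\ 1\s00,\ 111\s,\ 0\s11\}, & A^1&=\{\s000,\ 11\s0,\ \s111,\ 00\s1\},\\
B^0&=\{01\s0,\ \s010,\ 10\s1,\ \s101\}, & B^1&=\{0\s10,\ 101\s,\ 1\s01,\ 010\s\}.
\end{align*}
The families $A^0$ and $A^1$ consist of alternate edges of the cycle
\[0001,\ 0000,\ 1000,\ 1100,\ 1110,\ 1111,\ 0111,\ 0011,\]
and $B^0$ and $B^1$ consist of alternate edges of the cycle
\[0100,\ 0110,\ 0010,\ 1010,\ 1011,\ 1001,\ 1101,\ 0101.\]
In each of the four families, two edges with the same direction are antipodal. None of the families covers the cube, so all are reduced by Lemma \ref{l_parity}.

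For (\ref{K_b}), the edges of $M$ have distinct directions, and so do those of $M'$. Thus $M$ and $M'$ are reduced, again by Lemma \ref{l_parity}. Take $H_1=(M,M')\times\{0\}$ and $H_2=(M',M)\times\{1\}$. Each member of $H_1^0$ has one letter $1$, and each member of $H_2^0$ has two.
\end{proof}

\subsection{Short lengths}

\begin{Prop}\label{p_short}
For $k\ge4$ and $k+2\le n\le2k-2$, there is an irreducible $(n,k)$-homogeneous partition.
\end{Prop}

\begin{proof}
Write $t=k-3$ and $z=2k-1-n$, so that $1\le z\le t$. Let $W=Z\sqcup W_1\sqcup W_2$, with $|Z|=z+1$ and $|W_1|=|W_2|=t-z$. Since $|Z|\ge2$, the cube $Q^Z$ has a Hamiltonian cycle. Its alternate edges form two perfect matchings $E_1$ and $E_2$. Define
\begin{align*}
\cP_1&=\{e\times\{x\}\times Q^{W_2}: e\in E_1,\ x\in Q^{W_1}\},\\
\cP_2&=\{e\times Q^{W_1}\times\{y\}: e\in E_2,\ y\in Q^{W_2}\}.
\end{align*}
These are partitions of $Q^W$ into subcubes of codimension $t$. The cycle uses at least two directions, so every element of $W$ is mentioned in $\cP_1$ or $\cP_2$.

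A common block of $\cP_1$ and $\cP_2$ is stable under changing any coordinate in $W_1\cup W_2$. It is also stable under moving the $Z$-component along any edge of the cycle. Hence it equals $Q^W$.

Graft $\cP_1$ and $\cP_2$ onto the trades $A$ and $B$ of $\cK$. By Proposition \ref{p_graft}, the result is tight and irreducible. Since $\cK=A^0\sqcup B^0$, all its members have codimension $3+t=k$. Its length is $4+(z+1)+2(t-z)=n$.
\end{proof}

\section{Homogeneous partitions: exponential lengths}\label{s_exp}

From now on we graft onto one trade at a time, using new coordinates for each. The following notation records how many coordinates a trade can absorb while its codimension increases by $t$.

\begin{Def}
For $s\ge1$ and $t\ge0$, let $\Pi_s(t)$ be the set of integers $p\ge0$ with the following property. Let $\cF$ be any tight irreducible partition of a cube $Q^V$, and let $T$ be any uniform trade of size $s$ occurring in $\cF$. Denote its codimension by $c$, and let $W$ be a set of $p$ new coordinates. Then $Q^{V\sqcup W}$ has a tight irreducible partition consisting of the subcubes $C\times Q^W$, for $C\in\cF\smallsetminus T^0$, together with subcubes of codimension $c+t$.
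\end{Def}

We say that this new partition is obtained by {\bf deepening} $T$ by $t$. If another trade $T'$ occurs in $\cF$, with support disjoint from that of $T$, then $T'\times Q^W$ occurs in the new partition. So uniform trades with disjoint supports can be deepened one after another, and the numbers of new coordinates add up.

\begin{Lem}\label{l_two}
If $k\ge3$ and $p,p'\in\Pi_4(k-3)$, then there is an irreducible $(4+p+p',k)$-homogeneous partition.
\end{Lem}

\begin{proof}
In $\cK$, deepen each of the trades $A$ and $B$ by $k-3$.
\end{proof}

\begin{Lem}\label{l_tree}
For all $s$ and $t$, the set $\Pi_s(t)$ contains $[t,2^t-1]$.
\end{Lem}

\begin{proof}
Let $p\in[t,2^t-1]$. Write $p=p_0+\dots+p_{t-1}$ with $1\le p_i\le2^i$. Split a set $W$ of $p$ new coordinates into subsets $W_i$ of size $p_i$. In the complete binary tree of depth $t$, label the $2^i$ nodes of level $i$ by elements of $W_i$, using every element at least once ($0\le i<t$). No label is repeated along a branch. So the leaves of this decision tree give a tight partition of $Q^W$ into subcubes of codimension $t$. Graft it onto the given trade, and apply Proposition \ref{p_graft} with $r=1$.
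\end{proof}

Combining the two lemmas, we obtain:

\begin{Coro}\label{c_quarter}
For $k\ge3$ and $2k-2\le n\le2^{k-2}+2$, there is an irreducible $(n,k)$-homogeneous partition.\qed
\end{Coro}

\section{Homogeneous partitions: the constant $1/3$}\label{s_third}

The number of coordinates gained in Lemma \ref{l_tree} does not depend on the size of the trade. It is therefore better to divide the members of a partition among many small trades. Grafting $\cK$ itself onto a trade of size $4$ turns three quarters of its support into trades of size $3$. The last quarter consists of trades of size $4$, to which the same step applies.

Define
\[g(t)=\begin{cases}2^t-1&\text{if }1\le t\le4,\\ 2^t-4+2g(t-3)&\text{if }t\ge5.\end{cases}\]
By induction, $g(t)\ge2^t-1$ for all $t\ge1$.

\begin{Prop}\label{p_g}
For every $t\ge1$, the set $\Pi_4(t)$ contains $[t,g(t)]$.
\end{Prop}

\begin{proof}
We use induction on $t$. For $t\le4$ this is Lemma \ref{l_tree}, so let $t\ge5$.

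Let $T$ be a uniform trade of size $4$ and codimension $c$, occurring in a tight irreducible partition. Graft $\cK$ onto $T$. This uses $4$ new coordinates, and the result is tight and irreducible by Proposition \ref{p_graft}. The four members of $T^0$ are replaced by $32$ subcubes of codimension $c+3$. Using Lemma \ref{l_K}(\ref{K_b}), we divide them among uniform trades with disjoint supports:
\begin{itemize}
\item the trades $C\times H_1$ for $C\in T^1$, and $C\times H_2$ for $C\in T^0$, given by Lemma \ref{l_trades}(\ref{tr_c}); these are eight trades of size $3$;
\item the trades $(T^0,T^1)\times000\s$ and $(T^1,T^0)\times111\s$, given by Lemma \ref{l_trades}(\ref{tr_b}); these are two trades of size $4$.
\end{itemize}
Deepen each of the ten trades by $t-3$. Altogether, this deepens $T$ by $t$.

By Lemma \ref{l_tree}, each trade of size $3$ can receive any number of new coordinates in $[t-3,2^{t-3}-1]$. By induction, each trade of size $4$ can receive any number in $[t-3,g(t-3)]$. So $\Pi_4(t)$ contains all integers from $4+10(t-3)=10t-26$ to
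\[4+8(2^{t-3}-1)+2g(t-3)=g(t).\]
It also contains $[t,2^t-1]$. Since $10t-26\le2^t$ for $t\ge5$, these two intervals cover $[t,g(t)]$.
\end{proof}

\begin{Lem}\label{l_est}
For every $t\ge1$, we have $g(t)\ge\frac43\,2^t+4-5\cdot2^{t/3}$.
\end{Lem}

\begin{proof}
Put $h(t)=\frac43\,2^t+4-g(t)$. For $t\ge5$,
\[h(t)=\tfrac13\,2^t+8-2g(t-3)=2h(t-3).\]
For $t=1,2,3,4$, the values of $h(t)$ are $17/3$, $19/3$, $23/3$ and $31/3$. Each is at most the corresponding value of $5\cdot2^{t/3}$. Hence $h(t)\le5\cdot2^{t/3}$ for all $t\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_hom}]
(\ref{hom_a}) Proposition \ref{p_short} covers the lengths in $[k+2,2k-2]$. Lemma \ref{l_two} and Proposition \ref{p_g} cover those in $[2k-2,4+2g(k-3)]$. The last endpoint is at least $2^{k-2}+2$. By Lemma \ref{l_est}, it is also at least $2^k/3+12-5\cdot2^{k/3}$.

(\ref{hom_b}) The codimension cannot exceed the length. If $n=k$, then all members are points and every edge is a block, so the partition is reducible. The case $n>2^{k-1}$ is excluded by Corollary \ref{c_upper}.
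\end{proof}

\begin{Rem}
For $k=4,5,\dots,9$, the length $4+2g(k-3)$ equals $6$, $10$, $18$, $34$, $72$, $152$.
\end{Rem}

\section{The maximal minimum dimension}\label{s_min}

\begin{proof}[Proof of Theorem \ref{t_min}]
By Corollary \ref{c_upper}, every tight irreducible partition of length $n$ has a member of codimension at least $\lceil\log_2n\rceil+1$. This is the upper bound.

For the lower bound, put $\ell=\lceil\log_2(n-2)\rceil+2$. We need a tight irreducible partition of length $n$ whose members have codimension at most $\ell$. For $n=4$ we have $\ell=3$, and we take $\cK$. For $n=5$ we have $\ell=4$, and we deepen the trade $A$ of $\cK$ by $1$, using one new coordinate (Lemma \ref{l_tree}). For $n\ge6$ we have $\ell\ge4$ and $\ell+2\le n\le2^{\ell-2}+2$. So Theorem \ref{t_hom}(\ref{hom_a}) provides an irreducible $(n,\ell)$-homogeneous partition.

Finally, let $n\ge6$ and $k=\lceil\log_2n\rceil+1$. Then $k\ge4$ and $k+2\le n$. If $n\le2^k/3-5\cdot2^{k/3}$, Theorem \ref{t_hom}(\ref{hom_a}) provides an irreducible $(n,k)$-homogeneous partition. Hence $\delta(n)=n-k$.
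\end{proof}

\end{document}
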